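\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EDD}[1]{\epsilon(#1)}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{An elementary proof for the bottleneck homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Numerical algebraic geometry, bottlenecks, Euclidean distance degree}
\subjclass[2020]{14Q20, 65H14}

\begin{abstract}
Eklund's homotopy finds all isolated bottlenecks between two smooth
affine varieties, and its number of paths is the product of their
Euclidean distance degrees. We give an elementary proof of this
theorem and of the optimality of the path count. The proof rests on
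one inequality: the critical points of the distance from a point $p$
grow at most linearly with $p$. It uses neither intersection theory
nor the parameter continuation theorem.
\end{abstract}

\maketitle

\section{Introduction}
Consider two smooth varieties $X,Y\subseteq\CC^n$. Write $u\perp u'$
if $u^Tu'=0$, and let $N_xX=\{p\in\CC^n:(x-p)\perp T_xX\}$ be the
normal space at $x\in X$. A bottleneck is the line through two
distinct points $x,y$ such that $(x,y)$ belongs to
\[
I(X,Y)=\{(x,y)\in X\times Y: y\in N_xX,\; x\in N_yY\}.
\]
To compute the set $I(X,Y)_0$ of isolated points of $I(X,Y)$, Eklund
\cite{E} picks a general point $p_0\in\CC^n$ and follows the solutions
$(x,y)\in X\times Y$ of
\begin{equation}\label{eq:normal}
(1-s)y+sp_0\in N_xX,\qquad (1-s)x+sp_0\in N_yY
\end{equation}
from $s=1$ to $s=0$. At $s=1$ the two conditions decouple and there
are $\EDD{X}\EDD{Y}$ solutions, where $\epsilon$ is the Euclidean
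distance degree. The main theorem of \cite{E} says that the paths
starting at these solutions reach all of $I(X,Y)_0$, provided that $X$
and $Y$ satisfy a transversality condition at infinity.

The idea of our proof is that transversality gives a constant $C$ with
\begin{equation}\label{eq:growth}
\norm{x}\le C(1+\norm{p})\qquad\text{for all $x\in X$ and $p\in N_xX$},
\end{equation}
and likewise for $Y$. Here $\norm{\cdot}$ is the Hermitian norm. In
(\ref{eq:normal}) the points $x$ and $y$ interact only through the
factor $1-s$, so adding the two inequalities bounds all solutions for
$s$ near $1$. An algebraic curve of solutions on which $s$ varies must
then contain a start point, and the theorem follows.

Section~\ref{sec:roots} makes this last step precise for an arbitrary
polynomial homotopy. Section~\ref{sec:growth} proves
(\ref{eq:growth}). In Section~\ref{sec:homotopy} we deduce the main
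theorem (Theorem~\ref{thm:paths}), the optimality of the number of
paths (Theorem~\ref{thm:count}) and the bounds on the number of
bottlenecks (Corollary~\ref{coro:bounds}).

\subsection{Related work}
The homotopy and these three results are due to Eklund
\cite[Theorems 4.2 and 3.7, Corollaries 4.3 and 4.5]{E}. His proof is
the only earlier one we know of. The later papers \cite{DEG,DEW} refer
to \cite{E} for the method, and \cite{DEW} counts the bottlenecks of a
single variety by the double point formula.

Eklund takes the closure in $\PP^{4n}$ of the ED-correspondence
\cite{DHOST} of $X\times Y$ and computes its degree. B\'ezout's
theorem then gives the number of solutions for general $s$ and for
$s=0$. He treats overdetermined equations with Bertini's theorem and
obtains the paths from the parameter continuation theorem
\cite{MS,SW}. The argument below needs none of these steps. Besides
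basic facts on varieties and covering spaces, it uses generic
smoothness, the implicit function theorem and Rouch\'e's theorem. It
also applies to some varieties that are excluded in \cite{E}, see
Example~\ref{ex:parabola}.

We do keep one idea from the proof of \cite[Lemma 3.5]{E}, which is to
take limits of normal vectors at infinity and compare them with the
isotropic quadric. It is worked out in full in
Lemma~\ref{lemma:growth}. A relative of (\ref{eq:growth}), concerning
critical values instead of critical points, is the theorem of
Ottaviani and Sodomaco \cite{OS} that transversality makes the ED
polynomial monic. Lemma~\ref{lemma:roots} is a one-parameter
substitute for parameter continuation, and its proof uses classical
arguments for polynomial homotopies, as surveyed in \cite{L}. For
regular roots, a short proof of parameter continuation by Gr\"obner
bases is given in \cite{BB}.

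\section{Homotopies that reach all isolated roots}\label{sec:roots}

We use Rouch\'e's theorem in the following form. Let $h$ be a
holomorphic map from a neighborhood of a closed ball $B\subset\CC^m$
to $\CC^m$, whose only zero in $B$ is the center. Then every
continuous $g:B\to\CC^m$ with $\norm{g-h}<\norm{h}$ on $\partial B$
has a zero in $B$. The reason is that $h/\norm{h}$ has positive degree
on $\partial B$, see \cite[Theorem 7.1 and Appendix B]{M}.

Let $M\subseteq\CC^r$ be smooth, Zariski locally closed and of pure
dimension $m$. Let $H_s:M\to\CC^m$ be given by polynomials in $z\in M$
and $s\in\CC$. Put $W=\{(z,s)\in M\times\CC:H_s(z)=0\}$ and let
$\pi:W\to\CC$ be the projection. A root $z$ of $H_s$ is non-singular
if $dH_s:T_zM\to\CC^m$ is invertible. Call $\sigma\in\CC$ \emph{good}
if
\begin{itemize}
\item[(a)] all roots of $H_\sigma$ are non-singular, and
\item[(b)] every sequence $(z_k,s_k)\in W$ with $s_k\to\sigma$ has a
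  subsequence converging in $W$.
\end{itemize}

\begin{lemma}\label{lemma:roots}
Suppose that $1$ is good.
\begin{enumerate}
\item All but finitely many $\sigma$ are good, and $H_\sigma$ has the
  same finite number of roots for all good $\sigma$.
\item Let $\alpha:[0,1]\to\CC$ be continuous, with $\alpha(0)=0$,
  $\alpha(1)=1$ and $\alpha(t)$ good for $t>0$. Each root of $H_1$
  extends to a unique continuous path $\beta(t)$, $0<t\le1$, of roots
  of $H_{\alpha(t)}$. Every isolated root of $H_0$ is the limit of one
  of these paths as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We check that each irreducible component $Z$ of $W$ violates (a)
or (b) at only finitely many $\sigma$. This is clear if $\pi$ is
constant on $Z$. Otherwise $\pi(Z)$ is cofinite, so by (b) at
$\sigma=1$ there is a point of $Z$ over $1$. It is a non-singular
root, so $W$ is a smooth curve near it by the implicit function
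theorem. Hence $Z$ is a curve, and its singular roots form a proper
Zariski closed subset, which is finite. Each coordinate $z_i$ is
algebraic over $\CC(s)$ on $Z$, so it is a root of a polynomial with
coefficients in $\CC[s]$. It stays bounded as $s\to\sigma$ unless the
leading coefficient vanishes at $\sigma$. Since the closure of $Z$ in
$\CC^r\times\CC$ has only finitely many points outside $Z$, condition
(b) also fails on $Z$ at only finitely many $\sigma$.

The set of good values is therefore open and connected. Over it, $\pi$
is a local homeomorphism by (a) and proper by (b), so it is a finite
covering.

(2) The paths are the lifts of $\alpha$ to this covering, and for each
$t>0$ they exhaust the roots of $H_{\alpha(t)}$. Given an isolated
root $z_0$ of $H_0$, take a closed coordinate ball $B\subset M$
centered at $z_0$ that contains no other root. Choose $\delta>0$ so
that
\[
\norm{H_{\alpha(t)}-H_0}<\norm{H_0}\quad\text{on $\partial B$ for all
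  $t\le\delta$}.
\]
By Rouch\'e's theorem one of the paths has $\beta(\delta)\in B$. For
$t\le\delta$ it cannot meet $\partial B$, so it stays in $B$. Its
accumulation points as $t\to0$ are roots of $H_0$, and thus
$\beta(t)\to z_0$.
\end{proof}

\section{Growth of critical points of the distance}\label{sec:growth}

Let $X_\infty\subseteq\PP^{n-1}$ be the scheme in which the projective
closure of $X$ meets the hyperplane at infinity. It is defined by the
top degree forms $P^*$ of the polynomials $P$ that vanish on $X$.
Write $\hat X_\infty\subseteq\CC^n$ for its cone, and let $Q_\infty$
be the isotropic quadric $z^Tz=0$ in $\PP^{n-1}$. The assumption made
in \cite{E} on each of the two varieties is:
\begin{equation}\label{eq:assumption}
\text{$X_\infty$ is smooth and transversal to $Q_\infty$.}
\end{equation}
It is also assumed there that $\EDD{X}\neq0$, which we will not need.

\begin{lemma}\label{lemma:growth}
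Let $X\subseteq\CC^n$ be a smooth variety satisfying
(\ref{eq:assumption}).
\begin{enumerate}
\item Let $x_k\in X$, $p_k\in N_{x_k}X$ and $\lambda_k\to\infty$. If
  $(x_k,p_k)/\lambda_k\to(z,p)$ with $z\ne0$, then $z\in\hat X_\infty$
  and $(z-p)\perp T_z\hat X_\infty$.
\item The inequality (\ref{eq:growth}) holds for some $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a polynomial $P$ of degree $d$ we have
\[
\lambda_k^{-d}P(x_k)\to P^*(z),\qquad
\lambda_k^{1-d}\nabla P(x_k)\to\nabla P^*(z).
\]
The first limit gives $z\in\hat X_\infty$. Let $a$ be the codimension
of $X$. The cone is smooth of codimension $a$ at $z$, so there are
$P_1,\dots,P_a$ vanishing on $X$ such that the $\nabla P_i^*(z)$ form
a basis of $(T_z\hat X_\infty)^\perp$. The $a+1$ vectors
$x_k-p_k,\nabla P_1(x_k),\dots,\nabla P_a(x_k)$ lie in
$(T_{x_k}X)^\perp$ and are therefore linearly dependent. So are their
rescaled limits, which means that $z-p$ is in the span of the $\nabla
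P_i^*(z)$.

(2) Otherwise there are $x_k\in X$ and $p_k\in N_{x_k}X$ with
$\norm{x_k}>k(1+\norm{p_k})$. Put $\lambda_k=\norm{x_k}$. Along a
subsequence $(x_k,p_k)/\lambda_k\to(z,0)$ with $\norm{z}=1$, and (1)
gives $T_z\hat X_\infty\subseteq z^\perp$. Since $z$ is itself tangent
to the cone, $z^Tz=0$. But then $z^\perp$ is the tangent space at $z$
to the cone over $Q_\infty$, and the inclusion contradicts
transversality.
\end{proof}

\begin{ex}\label{ex:parabola}
The inequality (\ref{eq:growth}) is strictly weaker than
(\ref{eq:assumption}). For the parabola $x_2=x_1^2$ the scheme
$X_\infty$ is a double point. The normal line at $x=(\tau,\tau^2)$ has
the equation $2\tau^3+(1-2p_2)\tau=p_1$. For $|\tau|\ge1$ this gives
$\norm{x}\le2|\tau|^2\le1+|p_1|+2|p_2|$, so (\ref{eq:growth}) holds
with $C=3$.
\end{ex}

\section{The bottleneck homotopy}\label{sec:homotopy}

Let $a$ and $b$ be the codimensions of $X$ and $Y$. Let
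$F=(F_1,\dots,F_a)$ consist of generators of the ideal of $X$ or, if
more than $a$ generators are given, of $a$ general linear combinations
of them. The latter is known as squaring the system. Choose
$G=(G_1,\dots,G_b)$ for $Y$ in the same way, and write $J_F,J_G$ for
the Jacobian matrices. The homotopy of \cite{E} is the system
\begin{equation}\label{eq:main}
\begin{gathered}
F(x)=0,\qquad G(y)=0,\\
\gamma t(x-p_0)+(1-t)(x-y)-(\gamma t+1-t)J_F(x)^Tv=0,\\
\gamma t(y-p_0)+(1-t)(y-x)-(\gamma t+1-t)J_G(y)^Tw=0
\end{gathered}
\end{equation}
in $(x,y,v,w)\in\CC^{2n+a+b}$, where $t\in[0,1]$ and $\gamma$ is a
general point of the unit circle. Put
\[
\varphi(x,v)=x-J_F(x)^Tv,\qquad \psi(y,w)=y-J_G(y)^Tw.
\]
Up to the order of the coordinates, the set of start points is
$S_1\times S_2$, where
\[
S_1=\{(x,v)\in X\times\CC^a:\varphi(x,v)=p_0\},\qquad
S_2=\{(y,w)\in Y\times\CC^b:\psi(y,w)=p_0\}.
\]

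\subsection{The general choices}\label{sec:choices}
The normal bundle $NX=\{(x,p):x\in X,\ p\in N_xX\}$ is a smooth closed
subvariety of $\CC^{2n}$ of dimension $n$. By generic smoothness, a
general $p_0$ is a regular value of the projection $(x,p)\mapsto p$.
The set $\Sigma_1=\{x\in X:p_0\in N_xX\}$ is then finite, and its
cardinality for general $p_0$ is by definition $\EDD{X}$
\cite{DHOST}. The same holds for $Y$, with a set $\Sigma_2$.

Let $X^\circ\subseteq X$ and $Y^\circ\subseteq Y$ be the open sets
where $J_F$ has rank $a$ and $J_G$ has rank $b$. At any point of $X$
the gradients of the generators span a space of dimension $a$, and so
do $a$ general linear combinations of them. Hence a general $F$ puts
any prescribed finite subset of $X$ inside $X^\circ$, and likewise for
$G$. All we need from the squaring is that
\begin{equation}\label{eq:squaring}
(\Sigma_1\times\Sigma_2)\cup I(X,Y)_0\subseteq X^\circ\times Y^\circ.
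\end{equation}
If $X=Y$ this can be arranged with $F=G$.

The map $(x,v)\mapsto(x,\varphi(x,v))$ is an isomorphism from
$X^\circ\times\CC^a$ onto the part of $NX$ over $X^\circ$. So $S_1$
has $\EDD{X}$ points, and the differential of
$\varphi:X^\circ\times\CC^a\to\CC^n$ is invertible at each of them.
The same goes for $S_2$ and $\psi$.

\subsection{Solution paths and their end points}

\begin{thm}\label{thm:paths}
Let $X,Y\subseteq\CC^n$ be smooth varieties that satisfy
(\ref{eq:assumption}), or more generally (\ref{eq:growth}). Then the
$\EDD{X}\EDD{Y}$ points of $S_1\times S_2$ are the start points of
solution paths of (\ref{eq:main}) that are defined and non-singular
for $0<t\le1$. Every isolated point of $I(X,Y)$ is the projection to
$\CC^{2n}$ of the end point of one of these paths.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:growth} we may assume that (\ref{eq:growth}) holds
for $X$ and $Y$ with the same $C$. On the $2n$-dimensional manifold
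$M=X^\circ\times Y^\circ\times\CC^{a+b}$ define
\[
H_s(x,y,v,w)=\bigl(\varphi(x,v)-(1-s)y-sp_0,\;
\psi(y,w)-(1-s)x-sp_0\bigr)\in\CC^{2n}.
\]
The roots of $H_s$ project bijectively onto the solutions of
(\ref{eq:normal}) in $X^\circ\times Y^\circ$.

We claim that $1$ is good. The roots of $H_1=(\varphi-p_0,\psi-p_0)$
are the points of $S_1\times S_2$, and they are non-singular by
Section~\ref{sec:choices}. For (b), apply (\ref{eq:growth}) to both
halves of (\ref{eq:normal}) and add:
\[
\norm{x}+\norm{y}\le
2C(1+|s|\,\norm{p_0})+C\,|1-s|\,(\norm{x}+\norm{y}).
\]
This bounds $(x,y)$ when $C|1-s|\le\frac12$. Given a sequence of roots
with $s_k\to1$, we may thus assume that $(x_k,y_k)$ converges. As $NX$
and $NY$ are closed, the limit lies in
$\Sigma_1\times\Sigma_2\subseteq X^\circ\times Y^\circ$. The matrices
$J_F^T$ and $J_G^T$ are injective there, so $v_k$ and $w_k$ converge
too. This proves the claim.

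For $\gamma\ne-1$ let $\alpha(t)=\gamma t/(\gamma t+1-t)$. If $0<t<1$
then $\alpha(t)/(1-\alpha(t))$ is a positive multiple of $\gamma$, so
different $\gamma$ give arcs that meet only at $0$ and $1$. By
Lemma~\ref{lemma:roots}(1), for all but finitely many $\gamma$ the
values $\alpha(t)$ with $t>0$ are all good. Now
Lemma~\ref{lemma:roots}(2) gives $\EDD{X}\EDD{Y}$ paths of
non-singular roots, and they reach every isolated root of $H_0$. By
(\ref{eq:squaring}), each isolated point of $I(X,Y)$ lifts to such a
root.

These are the required paths of (\ref{eq:main}). Indeed, its last $2n$
equations are $(\gamma t+1-t)H_{\alpha(t)}=0$, while the differentials
of $F$ and $G$ are independent along $M$ and have the tangent space of
$M$ as their common kernel. So the Jacobian matrix of (\ref{eq:main})
is invertible at every non-singular root of $H_{\alpha(t)}$.
\end{proof}

\subsection{Counting bottlenecks}
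We recall two conventions from \cite{E}. The scheme structure on
$I(X,Y)$ is the one cut out by $p=y$ and $q=x$ in $NX\times NY$, with
coordinates $(x,p,y,q)$. A \emph{solution at infinity} is a pair of
non-zero vectors $x\in\hat X_\infty$, $y\in\hat Y_\infty$ such that
$x-y$ is orthogonal to both $T_x\hat X_\infty$ and $T_y\hat Y_\infty$.

\begin{thm}\label{thm:count}
Let $X,Y\subseteq\CC^n$ be smooth varieties that satisfy
(\ref{eq:assumption}). Suppose that $I(X,Y)$ is finite and
non-singular and that there are no solutions at infinity. Then
$|I(X,Y)|=\EDD{X}\EDD{Y}$, so the number of paths is optimal.
\end{thm}

\begin{proof}
By (\ref{eq:squaring}), $I(X,Y)\subseteq X^\circ\times Y^\circ$. The
isomorphisms of Section~\ref{sec:choices} turn the equations $p=y$,
$q=x$ into $H_0=0$. Hence $H_0$ has $|I(X,Y)|$ roots, all
non-singular. By Lemma~\ref{lemma:roots}(1) it remains to verify (b)
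at $\sigma=0$. As in the previous proof, it is enough to show that
$(x_k,y_k)$ is bounded along any sequence of roots with $s_k\to0$.

If it is not, then along a subsequence
$\lambda_k=\norm{x_k}+\norm{y_k}\to\infty$ and
$(x_k,y_k)/\lambda_k\to(x,y)\ne(0,0)$. From (\ref{eq:normal}) and
(\ref{eq:growth}) we get $\norm{x}\le C\norm{y}$ and $\norm{y}\le
C\norm{x}$, so both vectors are non-zero. By
Lemma~\ref{lemma:growth}(1), applied to each half of
(\ref{eq:normal}), the pair $(x,y)$ is a solution at infinity. This is
a contradiction.
\end{proof}

\begin{coro}\label{coro:bounds}
For $X,Y$ as in Theorem~\ref{thm:paths} we have
$|I(X,Y)_0|\le\EDD{X}\EDD{Y}$, and the isolated points of $I(X,X)$
give at most $\binom{\EDD{X}}{2}$ bottlenecks.
\end{coro}

\begin{proof}
The first bound is the number of paths. For $X=Y$ take $F=G$. The
involution $(x,y,v,w)\mapsto(y,x,w,v)$ then permutes the paths. It
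fixes $\EDD{X}$ of them, and along these $x=y$. The others form
$\binom{\EDD{X}}{2}$ pairs, and each pair yields at most one line.
\end{proof}

\end{document}
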